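\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[The linear strand of the Orlik--Terao algebra]
{The linear strand of the Orlik--Terao algebra\\ via projections and incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear syzygies of the Orlik--Terao algebra $C(\A)$ of a complex hyperplane
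arrangement arise from rank two flats, from nets, and from other sources.
We prove that for every arrangement of $d$ hyperplanes, in any dimension,
only the rank two flats contribute in homological degree $p\ge C_0\log d$,
where $C_0$ is an absolute constant. In this range
$b_{p,p+1}=p\sum_X\binom{\mu(X)}{p+1}$. For line arrangements this gives a
combinatorial formula for all but $O(\log d)$ of the $d-2$ columns of the
Betti table. The main step shows that a non-local syzygy of high order has a
nonzero projection which loses a fixed proportion of either its quadrics or
its variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a central arrangement of $d$ hyperplanes in a complex vector
space. Linear syzygies link the combinatorics of $\A$ to the fundamental
group of its complement: the Chen ranks of this group are the Betti numbers
in the linear strand of the Orlik--Solomon algebra \cite{SS}. Suciu
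\cite{Su} conjectured that in large degree they are sums of contributions
from the components of the resonance variety $R^1(\A)$. Following work of
Cohen and Schenck \cite{CS}, this was recently proved by Aprodu, Farkas,
Raicu and Suciu \cite{AFRS}, in degrees at least $d-1$.

Much less is known about the commutative analog, the Orlik--Terao algebra
$C(\A)$. Schenck and Toh\v{a}neanu \cite{ST} found the linear syzygies
contributed by a rank two flat, which we call \emph{local}, and studied
graphic arrangements. Schenck \cite{S} realized $C(\A)$, for a line
arrangement, as the coordinate ring of the image of a blowup of $\PP^2$, and
used nets to produce scrolls and further syzygies. There are also linear
syzygies which do not come from resonance \cite[Example 3.11.1]{B+}.
Garrousian and Toh\v{a}neanu \cite{GT} compared the length of the linear
strand with the largest multiplicity of a point, and determined the length
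when there are few multiple points.

The first question raised at the end of \cite{S} is how the geometry of $\A$
controls the graded Betti numbers, and in particular the linear strand. We
answer the question for the linear strand of every arrangement, outside an
initial segment of length $O(\log d)$. The resolution of $C(\A)$ has length
less than $d$, so here a threshold of the size in \cite{AFRS} would say
nothing. To our knowledge, no general threshold sublinear in $d$ was known.

Section~2 gives background and states the results. Section~3 studies
projections of a syzygy from the coordinate points, Section~4 proves the
rank estimates which control these projections, and Section~5 completes
the proofs.

\section{Background}

Write $L(\A)$ for the intersection lattice and $L_2(\A)$ for the set of flats
of rank two. For a flat $X$, let $\A_X$ be the set of hyperplanes containing
$X$. For $X\in L_2(\A)$ the M\"obius function is $\mu(X)=|\A_X|-1$.

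\subsection{The Orlik--Terao algebra}
Choose a defining linear form $\alpha_H$ for each $H\in\A$, and put
$R=\C[y_H:H\in\A]$.

\begin{defn}
The Orlik--Terao algebra \cite{OT} is $C(\A)=R/I$, where $I$ is the kernel
of the map $y_H\mapsto1/\alpha_H$. We write
\[
\Syz_p(\A)=\Tor_p^R(C(\A),\C)_{p+1},\qquad
b_{ij}=\dim\Tor_i^R(C(\A),\C)_j .
\]
The elements of $\Syz_p(\A)$ are the \emph{linear syzygies of order $p$}.
The \emph{length of the linear strand} is the largest $p$ with
$b_{p,p+1}\ne0$.
\end{defn}

Proudfoot and Speyer \cite{PS} showed that $C(\A)$ is Cohen--Macaulay and
that $I$ is generated by one relation for each circuit. In particular
$I_1=0$, and $I_2$ is spanned by quadrics which each involve three
hyperplanes through a rank two flat.

For $X\in L_2(\A)$, the algebra $C(\A_X)$ is the coordinate ring of a
rational normal curve of degree $\mu(X)$. Hence, as in
\cite[Theorem 3.1]{ST},
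\begin{equation}\label{eq:rnc}
\dim\Syz_p(\A_X)=p\binom{\mu(X)}{p+1}.
\end{equation}
The direct sum of these spaces embeds in $\Syz_p(\A)$, as we recall in
Section~3. Its elements are the \emph{local} syzygies.

\begin{exm}\label{exm:nets}
The braid arrangement $A_3$ has only double and triple points, so it has no
local syzygy of order two. Nevertheless $b_{2,3}=2$, because its net places
$\operatorname{Proj}C(\A)$ on a scroll \cite{S}. The local syzygies of the
Hessian arrangement have order at most two. Its $(4,3)$-net gives a
$1$-generic $2\times6$ matrix whose $2\times2$ minors lie in $I$
\cite[\S4]{S}, and so gives non-local syzygies of order five.
\end{exm}

\subsection{Incidences}
We use the Szemer\'edi--Trotter theorem over $\C$, due to T\'oth \cite{To}
and Zahl \cite{Z}, together with its standard consequence for rich lines.
Implied constants in $O(\cdot)$ are always absolute.

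\begin{thm}\label{thm:SzT}
In the complex projective plane, $h$ points and $N$ lines have
$O(h^{2/3}N^{2/3}+h+N)$ incidences. For $\tau\ge2$, the number of lines
containing at least $\tau$ of $k$ given points is $O(k^2/\tau^3+k/\tau)$.
\end{thm}

\subsection{Balanced systems of subspaces}
Let $(W_K)$ be a finite family of subspaces of a finite dimensional complex
vector space $W$. The \emph{slope} of a nonzero subspace $W'$ is
$\sum_K\dim(W_K\cap W')/\dim W'$. The following is due to Totaro \cite{Tot}
and Klyachko \cite{Kl}; see \cite[Theorem 3.5]{Hu} for this formulation.

\begin{thm}\label{thm:bal}
Suppose that $W$ has slope $\kappa$ and that every proper nonzero subspace
has smaller slope. Then $W$ has a Hermitian inner product for which the
orthogonal projections $P_K$ onto the $W_K$ satisfy
$\sum_KP_K=\kappa\cdot\mathrm{id}$.
\end{thm}

\subsection{Main results}

\begin{thm}\label{thm:main}
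There is an absolute constant $C_0$ with the following property. Let $\A$ be
a complex central arrangement, and suppose that every flat of rank at most
$p+1$ lies on at most $N$ hyperplanes, where $N\ge2$. For instance, one may
take $N=d$ if $d\ge2$. If $p\ge C_0\log N$, then
\[
\Syz_p(\A)=\bigoplus_{X\in L_2(\A)}\Syz_p(\A_X),
\qquad\text{and so}\qquad
b_{p,p+1}=p\sum_{X\in L_2(\A)}\binom{\mu(X)}{p+1}.
\]
\end{thm}

There is no hypothesis on the rank, the multiplicities or the resonance of
$\A$. In rank three the theorem determines the rest of the Betti table in
the same range.

\begin{cor}\label{cor:table}
Let $\A$ be an arrangement of $d$ nonconcurrent lines in $\PP^2$, and put
$a=\sum_{X\in L_2(\A)}\mu(X)-2d+3$. For $p\ge C_0\log d$, the only Betti
numbers $b_{i,p+1}$ which can be nonzero are $b_{p,p+1}$ and
\[
b_{p-1,p+1}=p\sum_{X\in L_2(\A)}\binom{\mu(X)}{p+1}
+\binom{d-3}{p+1}-(d-3)\binom{d-3}{p}+a\binom{d-3}{p-1}.
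\]
\end{cor}

The next statement is in the spirit of the gonality theorem for curves
\cite{EL}, with projection from a rank two flat playing the part of the
minimal pencil.

\begin{cor}\label{cor:length}
Let $\A$ have $d\ge2$ hyperplanes, and let $m=\max_{X\in L_2(\A)}|\A_X|$.
If $m\ge C_0\log d+2$, then the linear strand of $C(\A)$ has length exactly
$m-2$. For every $k\ge C_0\log d+2$, the Betti table determines the number
of rank two flats lying on exactly $k$ hyperplanes.
\end{cor}

\begin{cor}\label{cor:weyl}
There is an absolute constant $p_1$ such that for every subarrangement of a
Weyl arrangement, all linear syzygies of order at least $p_1$ are local.
\end{cor}

\begin{exm}
The arrangement $V((x^n-y^n)(y^n-z^n)(z^n-x^n))$ is a $(3,n)$-net. For
$n\ge4$ it has $n^2$ triple points, three points of multiplicity $n$, and no
double points. For large $n$ its linear strand has length $n-2$, and
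$b_{p,p+1}=3p\binom{n-1}{p+1}$ for all $p\ge C_0\log(3n)$.
\end{exm}

\section{Projecting syzygies}

From now on we regard the hyperplanes as points $[\alpha_H]$ of the dual
projective space. A general linear map to $\PP^2$ keeps these points distinct
and preserves which triples are collinear. We therefore view $\A$ as a set of
\emph{points} in $\PP^2$. The sets $\A_X$, for $X\in L_2(\A)$, are then cut
out by the \emph{lines} which contain at least two points of $\A$. We write
$HK$ for the line through $H$ and $K$. This plane is used only to count
incidences; the algebra is always that of the original arrangement.

\subsection{Quadrics and syzygies as multilinear forms}
Let $V=R_1$, and let $(e_H)$ be the basis of $V^*$ dual to $(y_H)$. We treat
a quadric as a symmetric bilinear form on $V^*$. A form is \emph{supported on}
a set if it involves only the variables $y_K$ with $K$ in that set.

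The restrictions $\alpha_K|_H$ and $\alpha_{K'}|_H$ are proportional exactly
when $H,K,K'$ are collinear. So we may write $\alpha_K|_H=\beta_{HK}/c_{HK}$,
where $c_{HK}\in\C^*$ and the linear form $\beta_{HK}$ depends only on $H$ and
the line $HK$. Put
\[
r_{HK}=\sum_{K'\in(\A\cap HK)\setminus\{H\}}c_{HK'}e_{K'},\qquad
T_H=\operatorname{Span}\bigl(\{e_H\}\cup\{r_{HK}:K\ne H\}\bigr).
\]

\begin{lem}\label{lem:tangent}
If $F\in I_2$, then $F(e_H,v)=0$ for all $v\in T_H$. In particular, if
$F(e_H,e_K)\ne0$, then $K\neq H$ and there is a third point $K'$ on the line
$HK$ with $F(e_H,e_{K'})\ne0$.
\end{lem}

\begin{proof}
We have $\sum_{K,K'}F(e_K,e_{K'})/(\alpha_K\alpha_{K'})=0$. Multiplying by
$\alpha_H^2$ and restricting to the hyperplane $H$ gives $F(e_H,e_H)=0$.
Multiplying instead by $\alpha_H$ then gives
$\sum_{K\ne H}c_{HK}F(e_H,e_K)/\beta_{HK}=0$. Reciprocals of pairwise
nonproportional linear forms are linearly independent, so $F(e_H,r_{HK})=0$
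for all $K\ne H$.
\end{proof}

Since $I_1=0$, the Koszul complex identifies $\Syz_1(\A)$ with $I_2$, and for
$p\ge2$ it identifies $\Syz_p(\A)$ with the kernel of
$\bigwedge^{p-1}V\otimes I_2\to\bigwedge^{p-2}V\otimes I_3$. Thus a syzygy
of order $p$ is a multilinear form $\gamma(v_1,\dots,v_{p-1};u,w)$ on $V^*$,
alternating in the $v_i$, such that each
$\gamma(v_1,\dots,v_{p-1};\cdot,\cdot)$ lies in $I_2$ and, if $p\ge2$,
\begin{equation}\label{eq:cyc}
\gamma(\dots,v;u,w)+\gamma(\dots,u;w,v)+\gamma(\dots,w;v,u)=0 .
\end{equation}
For a flat $X$, the space $\Syz_p(\A_X)$ consists of the syzygies supported
on $\A_X$. Every nonzero value of $\gamma$ on basis vectors involves at least
two distinct points. Hence the sum of these spaces over $X\in L_2(\A)$ is
direct.

For $v\in V^*$ and $p\ge2$, inserting $v$ in the first slot gives a syzygy
$v\gamma$ of order $p-1$. This is projection of syzygies, as studied by
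Ehbauer and Aprodu; see \cite[\S3]{Ap}. These operators anticommute.

\begin{defn}
Let $Q(\gamma)\subseteq I_2$ be the span of the quadrics
$\gamma(v_1,\dots,v_{p-1};\cdot,\cdot)$. Let $B(\gamma)$ be the set of
$K\in\A$ such that $y_K$ occurs in some member of $Q(\gamma)$. For $p\ge2$, a
point $K\in B(\gamma)$ is \emph{active} if $e_K\gamma\ne0$, and
\emph{passive} otherwise.
\end{defn}

Clearly $Q(v\gamma)\subseteq Q(\gamma)$ and $B(v\gamma)\subseteq B(\gamma)$.
If $K\notin B(\gamma)$, then $e_K\gamma=0$ by \eqref{eq:cyc}. The next lemma
lists three ways in which projection makes these objects smaller.

\begin{lem}\label{lem:proj}
Let $\gamma$ have order $p\ge2$.
\begin{enumerate}
\item Every $F\in Q(e_H\gamma)$ vanishes on $T_H\times T_H$.
\item Suppose that $v=e_K$, or that $K$ is passive and $v\in T_K$. Then
$K\notin B(v\gamma)$.
\item Let $K$ be passive. Then $K\in B(e_H\gamma)$ for some $H$, and for every
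such $H$ the line $HK$ contains at least two active points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{eq:cyc} with $v=e_H$ and $u,w\in T_H$. The last two terms
vanish by Lemma~\ref{lem:tangent}.

(2) For $v\in T_K$, equation \eqref{eq:cyc} and Lemma~\ref{lem:tangent} give
\[
\gamma(\dots,v;e_K,w)+\gamma(\dots,e_K;v,w)=0 .
\]
If $v=e_K$ the two terms are equal, and if $K$ is passive the second is zero.
In both cases the first is zero.

(3) Put $g(v_1,\dots,v_p)=\gamma(v_1,\dots,v_{p-1};v_p,e_K)$. This is nonzero
because $K\in B(\gamma)$. Since $e_K\gamma=0$, equation \eqref{eq:cyc} shows
that $g$ is skew in its last two arguments, so $g$ is alternating. Call $H$ a
\emph{partner} of $K$ if inserting $e_H$ in $g$ gives a nonzero form.

Using the first slot, $H$ is a partner exactly when $K\in B(e_H\gamma)$. In
particular partners exist and are active. Using the last slot, $H$ is a
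partner exactly when $F(e_K,e_H)\ne0$ for some $F\in Q(\gamma)$. By
Lemma~\ref{lem:tangent}, the line $HK$ then contains a second partner.
\end{proof}

\subsection{Removing the local syzygies}

\begin{defn}
A syzygy $\gamma$ is \emph{diffuse} if $\gamma\ne0$ and no nonzero member of
$Q(\gamma)$ is supported on a line.
\end{defn}

Every nonzero projection of a diffuse syzygy is diffuse.

\begin{lem}\label{lem:reduce}
If $\A$ has a non-local syzygy of order $p\ge4$, then it has a diffuse syzygy
of order $p-3$.
\end{lem}

\begin{proof}
Let $\gamma$ have order $p$. Suppose first that
$\gamma'=e_{H_1}e_{H_2}e_{H_3}\gamma\ne0$ for three noncollinear points. Let
$F\in Q(\gamma')$ be supported on a line $\ell$, and choose $H=H_i$ off
$\ell$. For $K,K'\in\A\cap\ell$, Lemma~\ref{lem:proj}(1) gives
\[
0=F(r_{HK},r_{HK'})=c_{HK}c_{HK'}F(e_K,e_{K'}).
\]
Thus $F=0$, and $\gamma'$ is diffuse.

Now suppose that every noncollinear triple kills $\gamma$. We show that
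$\gamma$ is local. Let $F=\gamma(e_{H_1},\dots,e_{H_{p-1}};\cdot,\cdot)$ be
nonzero. The $H_i$ are distinct and lie on a line $\ell$, which is spanned by
$H_1,\dots,H_{p-2}$. Suppose that $F(e_K,e_{K'})\ne0$ with $K\notin\ell$. In
\eqref{eq:cyc} for $(v,u,w)=(e_{H_{p-1}},e_K,e_{K'})$ the second term
vanishes, so the third does not, and hence $K'\in\ell$. But
Lemma~\ref{lem:tangent} gives two such points $K'$ on one line through $K$,
which is impossible. So $F$ is supported on $\ell$.

Therefore $\gamma=\sum_\ell\gamma_\ell$, where $\gamma_\ell$ is the part of
$\gamma$ supported on $\ell$. Each $\gamma_\ell$ satisfies \eqref{eq:cyc}, and
its quadrics lie in $Q(\gamma)$. So each $\gamma_\ell$ is a syzygy, and
$\gamma$ is local.
\end{proof}

\begin{lem}\label{lem:offline}
Let $\gamma$ be diffuse of order $p\ge2$, and let $\ell$ be a line. There are
$p-1$ active points $H_1,\dots,H_{p-1}$ off $\ell$ such that the syzygies
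$e_{H_i}\gamma$ are linearly independent. In particular
$|B(\gamma)|\ge p-1$.
\end{lem}

\begin{proof}
Some $K\in B(\gamma)$ lies off $\ell$. If $K$ is passive, then by
Lemma~\ref{lem:proj}(3) a line through $K$ contains two active points, and at
most one of them is on $\ell$. So there is always an active point $H_1$ off
$\ell$. As $e_{H_1}\gamma$ is diffuse, we may repeat the argument and obtain
points off $\ell$ with $e_{H_{p-1}}\cdots e_{H_1}\gamma\ne0$. Applying all but
one of these operators to a linear relation among the $e_{H_i}\gamma$ shows
that the remaining coefficient is zero.
\end{proof}

\section{Incidences and rank estimates}

In view of Lemma~\ref{lem:proj}(1), we want to show that vanishing on $T_H$
imposes many conditions on a space of quadrics, for a typical $H$. We begin
by selecting the lines $HK$ whose vectors $r_{HK}$ will be used.

\subsection{Selecting lines}
For finite sets $D,\cH\subseteq\PP^2$, call a pair $(K,H)\in D\times\cH$
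\emph{blocked} if $H\in D$ or the line $HK$ contains a point of $D$ other
than $K$. Throughout, $h=|\cH|$.

\begin{lem}\label{lem:sparse}
There are absolute constants $0<\delta,\varepsilon\le1/20$ such that the
following holds. If $|D|\le\delta h$ and every line meeting $D$ contains at
most $\varepsilon h$ points of $\cH$, then at most $|D|h/10$ pairs are
blocked.
\end{lem}

\begin{proof}
Put $k=|D|$ and $t(\ell)=|\ell\cap D|$. The number of blocked pairs is at most
\[
k^2+\sum_{t(\ell)\ge2}t(\ell)\,|\ell\cap\cH| .
\]
Fix $0<\theta<1$. Let $\tau$ be a power of two with $2\le\tau<\theta k$. There
are $N_\tau=O(k^2/\tau^3+k/\tau)$ lines with $\tau\le t(\ell)<2\tau$. By
Theorem~\ref{thm:SzT} they contribute
\[
O\bigl(\tau(N_\tau^{2/3}h^{2/3}+N_\tau+h)\bigr)
=O\Bigl(\bigl(k^{4/3}\tau^{-1}+k^{2/3}\tau^{1/3}\bigr)h^{2/3}
+k^2\tau^{-2}+k+\tau h\Bigr).
\]
The sum over these $\tau$ is $O(k^{4/3}h^{2/3}+k^2+\theta kh)$.

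A line with $t(\ell)\ge\max(2,\theta k)$ contains at least $\theta^2k^2/2$
ordered pairs of distinct points of $D$. So there are at most $2\theta^{-2}$
such lines, and each contributes at most $\varepsilon kh$. The total is
$O(\delta^{1/3}+\theta+\varepsilon\theta^{-2})\,kh$. Choose $\theta$ small,
and then choose $\delta$ and $\varepsilon$.
\end{proof}

Fix $\delta$ and $\varepsilon$ from now on. Let $B\subseteq\A$ have $n$
points.

\begin{defn}
A pair $(\cH,\Omega)$ of subsets of $B$ is \emph{admissible} if every line
meeting $\Omega$ contains at most $\varepsilon h$ points of $\cH$, and one of
the following holds:
\begin{enumerate}
\item $\Omega=B$;
\item there is a line $\ell_0$ with $\cH\subseteq\ell_0$ and
$\Omega=B\setminus\ell_0$.
\end{enumerate}
\end{defn}

Any $\cH_0\subseteq B$ with at least $\varepsilon^{-2}$ points yields an
admissible pair with
\begin{equation}\label{eq:choose}
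\cH\subseteq\cH_0,\qquad h\ge\varepsilon|\cH_0| .
\end{equation}
Indeed, if some line $\ell_0$ contains more than $\varepsilon|\cH_0|$ points
of $\cH_0$, take $(\cH_0\cap\ell_0,B\setminus\ell_0)$. Otherwise take
$(\cH_0,B)$. For any admissible pair,
\begin{equation}\label{eq:inside}
(B\cap HK)\setminus\{H\}\subseteq\Omega
\qquad\text{for distinct }H\in\cH,\ K\in\Omega .
\end{equation}

\begin{lem}\label{lem:core}
For each $c>0$ there are $M=M(c)\ge4$ and $n_0(c)$ with the following property.
Let $(\cH,\Omega)$ be admissible, with $h\ge cn$ and $n\ge n_0(c)$. Then there
is a partition $\Omega=\Omega_0\sqcup\{K_1,\dots,K_t\}$, and for each
$K\in\Omega$ a set $\cH_K\subseteq\cH\setminus\{K\}$ with $|\cH_K|\ge3h/4$,
such that:
\begin{enumerate}
\item if $K\in\Omega_0$ and $H\in\cH_K$, then $|B\cap HK|\le M$ and
$(B\cap HK)\setminus\{H\}\subseteq\Omega_0$;
\item if $H\in\cH_{K_i}$, then the line $HK_i$ contains none of
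$K_1,\dots,K_{i-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $E=\emptyset$. Call $H\in\cH$ \emph{bad} for
$K\in\Omega\setminus E$ if $H=K$, or $|B\cap HK|>M$, or $HK$ meets
$E\setminus\{H\}$. As long as some $K$ has more than $h/4$ bad points, add one
such $K$ to $E$. For large $n$, the integer $k=\lfloor\delta h\rfloor$
satisfies $k\ge\delta cn/2$. We claim that the process stops before $|E|=k$.

If it reaches $|E|=k$, then more than $kh/4$ pairs in $E\times\cH$ are blocked
or span a line with more than $M$ points of $B$. We bound the number of such
pairs.
\begin{itemize}
\item At most $kh/10$ pairs are blocked, by Lemma~\ref{lem:sparse}.
\item The lines with between $M$ and $n/M$ points of $B$ carry $O(n^2/M)$
pairs. This follows from Theorem~\ref{thm:SzT}, by summing
$\tau^2(n^2/\tau^3+n/\tau)$ over the powers of two between $M/2$ and $n/M$.
Since $kh\ge\delta c^2n^2/2$, we can choose $M$ so that this is at most
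$kh/40$.
\item For $n\ge2M$, counting pairs shows that at most $2M^2$ lines have more
than $n/M$ points of $B$. At most $4M^4$ points lie on two of these lines. So
they carry at most $4M^4h+\varepsilon kh$ pairs of $E\times\cH$, which is at
most $kh/40+kh/20$ for large $n$.
\end{itemize}
The total is at most $kh/5$, which proves the claim.

When the process stops, put $\Omega_0=\Omega\setminus E$. For $K\in\Omega_0$
let $\cH_K$ be the set of points of $\cH$ which are not bad for $K$. Then (1)
holds by \eqref{eq:inside}. By Lemma~\ref{lem:sparse}, every nonempty
$D\subseteq E$ has a point $K$ which lies in at most $h/10$ blocked pairs of
$D\times\cH$. Starting with $D=E$, remove such points one at a time, and label
them $K_t,K_{t-1},\dots,K_1$. Let $\cH_K$ consist of the $H$ for which $(K,H)$
is not blocked when $K$ is chosen. Then (2) holds.
\end{proof}

For the rest of this section, fix an admissible pair and the data given by
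Lemma~\ref{lem:core}. For $H\in\cH$ put
\[
\cS_H=\bigl\{(B\cap HK)\setminus\{H\}\ :\ K\in\Omega_0,\ H\in\cH_K\bigr\}.
\]
The members of $\cS_H$ are disjoint subsets of $\Omega_0$ of size at most $M$.
Two distinct points lie in a common member of $\cS_H$ for at most $M$ choices
of $H$.

\subsection{A rank estimate on $\Omega_0$}
The idea of balancing a configuration and then comparing traces comes from
work on design matrices and Sylvester--Gallai theorems, by Barak, Dvir,
Wigderson and Yehudayoff \cite{BDWY}, Dvir and Hu \cite{DH}, and Dvir, Garg,
Oliveira and Solymosi \cite{DGOS}. We need a version which bounds the rank of
the relations belonging to a single $H$, and which applies to unstable
systems.

\begin{lem}\label{lem:filt}
Let $W$ be a finite dimensional complex vector space spanned by subspaces
$W_K$, $K\in\Omega_0$. There are a filtration
$0=W^0\subset\dots\subset W^s=W$, numbers $\kappa_1\ge\dots\ge\kappa_s>0$, and
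Hermitian inner products on the spaces $G^i=W^i/W^{i-1}$, such that
\[
\sum_KP_K^i=\kappa_i\cdot\mathrm{id}.
\]
Here $P_K^i$ is the orthogonal projection onto the image $G_K^i$ of
$W_K\cap W^i$ in $G^i$.
\end{lem}

\begin{proof}
Among the subspaces of maximal slope $\kappa_1$, choose $W^1$ of least
dimension. Apply Theorem~\ref{thm:bal} to the subspaces $W_K\cap W^1$.
Continue with the images of the $W_K$ in $W/W^1$. The slope of $W^2$ is a
weighted average of $\kappa_1$ and $\kappa_2$, so $\kappa_2\le\kappa_1$, and
likewise at later steps.
\end{proof}

Put $m_i=\sum_K\dim G_K^i$. Taking traces gives
\begin{equation}\label{eq:traces}
m_i=\kappa_i\dim G^i,\qquad
\sum_{K,K'\in\Omega_0}\tr(P_K^iP_{K'}^i)=\kappa_im_i ,
\end{equation}
and each term of the last sum is nonnegative. Also
\begin{equation}\label{eq:tail}
\sum_{j\ge i}m_j=\sum_K\dim\bigl((W_K+W^{i-1})/W^{i-1}\bigr).
\end{equation}

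\begin{lem}\label{lem:rank}
In the setting of Lemma~\ref{lem:filt}, suppose that for each $H\in\cH$ we are
given a vector space $A_H$ and linear maps $a_{HK}:A_H\to W_K$, for
$K\in\Omega_0\setminus\{H\}$. Put
\[
Z_H=\operatorname{Span}\Bigl\{\sum_{K\in S}a_{HK}(u)\ :\ S\in\cS_H,\ u\in A_H\Bigr\}.
\]
Suppose that $\alpha,\beta\ge0$ satisfy, for every $i$,
\begin{equation}\label{eq:hyp}
\sum_{K\in\Omega_0}\ \sum_{H\in\cH_K}
\rank\bigl(a_{HK}:A_H\to W/W^{i-1}\bigr)
\ \ge\ \sum_{j\ge i}(\alpha h-\beta\kappa_j)m_j .
\end{equation}
Then
\[
\sum_{H\in\cH}\dim Z_H\ \ge\ \frac{\alpha h}{2M}\dim W
-\Bigl(\frac{\beta}{2M}+\frac M2\Bigr)\sum_K\dim W_K .
\]
\end{lem}

\begin{proof}
For $S\in\cS_H$, let $N_{H,S}$ be the image of $A_H$ in
$\bigoplus_{K\in S}W_K$. Filter it by its intersections with the spaces
$\bigoplus_{K\in S}(W_K\cap W^i)$, so that
$\gr^iN_{H,S}\subseteq\bigoplus_{K\in S}G_K^i$. Filter $Z_H$ by its
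intersections with the $W^i$. Put
\[
\nu_i=\sum_{H\in\cH}\sum_{S\in\cS_H}\dim\gr^iN_{H,S}.
\]
The number $\sum_{j\ge i}\dim\gr^jN_{H,S}$ is the rank of
$A_H\to\bigoplus_{K\in S}W/W^{i-1}$. It is at least the rank of each of the at
most $M$ components of this map. So \eqref{eq:hyp} gives
\[
\sum_{j\ge i}\nu_j\ge\frac1M\sum_{j\ge i}(\alpha h-\beta\kappa_j)m_j
\qquad\text{for all }i .
\]
The numbers $1/\kappa_i$ are positive and nondecreasing. Summation by parts
and \eqref{eq:traces} therefore give
\begin{equation}\label{eq:abel}
\sum_i\frac{\nu_i}{\kappa_i}\ \ge\
\frac1M\Bigl(\alpha h\dim W-\beta\sum_im_i\Bigr).
\end{equation}

Now fix $i$ and $H$. For $S\in\cS_H$, let
$\sigma_S:\bigoplus_{K\in S}G_K^i\to G^i$ be the sum map on the orthogonal
direct sum, and let $\Pi_S$ be the orthogonal projection onto
$\gr^iN_{H,S}$. Consider the operator
\[
\Phi=\sum_{S\in\cS_H}\sigma_S\Pi_S\sigma_S^*
\]
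on $G^i$. Its image lies in $\gr^iZ_H$. Since the sets $S$ are disjoint and
$\sigma_S\sigma_S^*=\sum_{K\in S}P_K^i$, we have
$0\le\Phi\le\kappa_i\cdot\mathrm{id}$. Hence
$\kappa_i\dim\gr^iZ_H\ge\tr\Phi$.

Write $\sigma_S^*\sigma_S=\mathrm{id}+\Delta_S$. The diagonal blocks of
$\Delta_S$ vanish, and its Hilbert--Schmidt norm is given by
\[
\|\Delta_S\|^2=\sum_{K,K'\in S,\ K\ne K'}\tr(P_K^iP_{K'}^i).
\]
As $|\tr(\Pi_S\Delta_S)|\le\frac12(\rank\Pi_S+\|\Delta_S\|^2)$, we obtain
\[
2\kappa_i\dim\gr^iZ_H\ \ge\
\sum_{S\in\cS_H}\bigl(\dim\gr^iN_{H,S}-\|\Delta_S\|^2\bigr).
\]
Sum this over $H$. Each ordered pair $K\ne K'$ occurs at most $M$ times, so
\eqref{eq:traces} gives
\[
\sum_H\dim\gr^iZ_H\ \ge\ \frac{\nu_i}{2\kappa_i}-\frac{Mm_i}{2}.
\]
Finally, sum over $i$, and use \eqref{eq:abel} and $\sum_im_i=\sum_K\dim W_K$.
\end{proof}

\subsection{Restricting linear forms and quadrics}
We apply Lemma~\ref{lem:rank} twice. The first application supplies the
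hypothesis \eqref{eq:hyp} for the second.

Let $U\subseteq V$ be a space of linear forms supported on $B$. Write
$U_\Omega$ for its projection to the span of the $y_K$ with $K\in\Omega$, and
$U|_{T_H}$ for the space of restrictions to $T_H$. Let $z(U)$ be the number of
$K\in\Omega_0$ such that $y_K$ occurs in some member of $U$.

\begin{prop}\label{prop:linear}
If $\cG\subseteq\cH$ and $|\cG|\ge3h/4$, then
\[
\sum_{H\in\cG}\dim U|_{T_H}\ \ge\ \frac h{4M}\dim U_\Omega-\frac M2z(U).
\]
\end{prop}

\begin{proof}
Let $W_K$ be the image of $\C e_K$ in $U^*$, and let $\widetilde Z_H$ be the
image of $T_H$. Then $\dim\widetilde Z_H=\dim U|_{T_H}$. Put
\begin{equation}\label{eq:chain}
W=\sum_{K\in\Omega_0}W_K,\qquad
W_{(i)}=W+\sum_{j\ge i}W_{K_j}\quad(1\le i\le t+1).
\end{equation}
Thus $W_{(t+1)}=W$ and $\dim W_{(1)}=\dim U_\Omega$. We estimate the
contributions to $\dim\widetilde Z_H$ from $W$ and from each quotient
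$W_{(i)}/W_{(i+1)}$.

For $H\in\cG$ take $A_H=\C$, and let $a_{HK}(1)$ be the image of $c_{HK}e_K$.
For $H\notin\cG$ take $A_H=0$. Since $|\cG\cap\cH_K|\ge h/2$, equation
\eqref{eq:tail} shows that \eqref{eq:hyp} holds with $\alpha=1/2$ and
$\beta=0$. The space $Z_H$ is spanned by images of vectors $r_{HK}$, so
$Z_H\subseteq\widetilde Z_H\cap W$. Lemma~\ref{lem:rank} gives
\[
\sum_{H\in\cG}\dim(\widetilde Z_H\cap W)\ge\frac h{4M}\dim W-\frac M2z(U).
\]

Let $H\in\cH_{K_i}$. By \eqref{eq:inside} and Lemma~\ref{lem:core}(2), the
image of $r_{HK_i}$ lies in $W_{(i)}$, and is congruent to that of
$c_{HK_i}e_{K_i}$ modulo $W_{(i+1)}$. So $\widetilde Z_H\cap W_{(i)}$ maps
onto $W_{(i)}/W_{(i+1)}$ for at least $h/2$ points $H\in\cG$. Adding the
contributions proves the result.
\end{proof}

For a space $Q$ of quadrics and a point $K$, let
\[
U_K(Q)=\{F(e_K,\cdot):F\in Q\}\subseteq V
\]
be its $K$th \emph{row space}. Write $Q|_{T_H}$ for the space of restrictions
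to $T_H\times T_H$.

\begin{prop}\label{prop:quadric}
Let $Q\subseteq I_2$ be supported on $B$, and suppose that no nonzero member
of $Q$ is supported on a line. Then
\[
\sum_{H\in\cH}\dim Q|_{T_H}\ \ge\
\frac h{8M^2}\dim Q-M\sum_{K\in B}\dim U_K(Q).
\]
\end{prop}

\begin{proof}
For $u,w\in V^*$, let $[u,w]\in Q^*$ be the functional $F\mapsto F(u,w)$. Put
\[
W_K=\{[e_K,w]:w\in V^*\},\qquad
\widetilde Z_H=\operatorname{Span}\{[u,w]:u,w\in T_H\}.
\]
These have the same dimensions as $U_K(Q)$ and $Q|_{T_H}$ respectively. Define
$W$ and $W_{(i)}$ by \eqref{eq:chain}. A member of $Q$ which is killed by
$W_{(1)}$ is supported on $B\setminus\Omega$, and so is zero. Thus
$W_{(1)}=Q^*$.

Take $A_H=T_H$ and $a_{HK}(w)=c_{HK}[e_K,w]$. Let $W'\subseteq Q^*$ be any
subspace, let $Q'\subseteq Q$ be its annihilator, and let $K\in\Omega$. By
duality,
\[
\dim U_K(Q')=\dim\frac{W_K+W'}{W'},\qquad
\dim U_K(Q')|_{T_H}=\rank(a_{HK}:T_H\to Q^*/W').
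\]
The projection $U_K(Q')\to U_K(Q')_\Omega$ is injective. This is clear if
$\Omega=B$. If $\Omega=B\setminus\ell_0$, then $K\notin\ell_0$, and
Lemma~\ref{lem:tangent} shows that a row $F(e_K,\cdot)$ supported on $\ell_0$
is zero. Proposition~\ref{prop:linear}, with $\cG=\cH_K$, now gives
\begin{equation}\label{eq:row}
\sum_{H\in\cH_K}\rank(a_{HK}:T_H\to Q^*/W')\ \ge\
\frac h{4M}\dim\frac{W_K+W'}{W'}-\frac M2z\bigl(U_K(Q')\bigr).
\end{equation}
Here $z(U_K(Q'))$ is the number of $K'\in\Omega_0$ with
$[e_K,e_{K'}]\notin W'$.

\emph{The contribution of $W$.} Filter $W$ as in Lemma~\ref{lem:filt}, and
take $W'=W^{i-1}$. Let $K,K'\in\Omega_0$. Since quadrics are symmetric,
$[e_K,e_{K'}]$ lies in $W_K\cap W_{K'}$. If it is not in $W^{i-1}$, then it
defines a nonzero vector of $G_K^j\cap G_{K'}^j$ for some $j\ge i$, and so
$\tr(P_K^jP_{K'}^j)\ge1$. By \eqref{eq:traces},
\[
\sum_{K\in\Omega_0}z\bigl(U_K(Q')\bigr)\le\sum_{j\ge i}\kappa_jm_j .
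\]
Summing \eqref{eq:row} over $K\in\Omega_0$ and using \eqref{eq:tail}, we obtain
\eqref{eq:hyp} with $\alpha=1/(4M)$ and $\beta=M/2$. The space $Z_H$ is
spanned by functionals $[r_{HK},w]$ with $w\in T_H$, so it lies in
$\widetilde Z_H\cap W$. By Lemma~\ref{lem:rank},
\[
\sum_{H\in\cH}\dim(\widetilde Z_H\cap W)\ \ge\
\frac h{8M^2}\dim W-M\sum_{K\in\Omega_0}\dim W_K .
\]

\emph{The contribution of $W_{(i)}/W_{(i+1)}$.} Take $K=K_i$ and
$W'=W_{(i+1)}$. The last term of \eqref{eq:row} vanishes, because
$[e_K,e_{K'}]\in W_{K'}\subseteq W'$ for $K'\in\Omega_0$. Let $H\in\cH_K$ and
$w\in T_H$. By \eqref{eq:inside} and Lemma~\ref{lem:core}(2), the functional
$[r_{HK},w]$ lies in $\widetilde Z_H\cap W_{(i)}$ and is congruent to
$a_{HK}(w)$ modulo $W_{(i+1)}$. So the dimensions of the images of
$\widetilde Z_H\cap W_{(i)}$ in $W_{(i)}/W_{(i+1)}$, summed over $H$, total at
least
\[
\frac h{4M}\dim\bigl(W_{(i)}/W_{(i+1)}\bigr).
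\]
Adding all the contributions proves the result.
\end{proof}

\section{The linear strand}

\begin{thm}\label{thm:drop}
There are absolute constants $p_0\ge2$ and $\eta>0$ such that for every
diffuse syzygy $\gamma$ of order $p\ge p_0$, there is $v\in V^*$ with
$v\gamma\ne0$ and
\[
|B(v\gamma)|\cdot\dim Q(v\gamma)\le(1-\eta)\,|B(\gamma)|\cdot\dim Q(\gamma).
\]
\end{thm}

\begin{proof}
Put $B=B(\gamma)$, $Q=Q(\gamma)$, $n=|B|$, $q=\dim Q$ and
$\rho_K=\dim U_K(Q)$. Neither $n$ nor $q$ increases under projection, so it is
enough to decrease one of them by a fixed proportion. Define absolute
constants
\[
c_1=\frac{\varepsilon\delta}2,\quad c_2=\varepsilon c_1,\quad M=M(c_2),\quad
c_3=\frac{c_2}{32M^3},\quad M'=M(\varepsilon c_3).
\]
By Lemma~\ref{lem:offline}, $n\ge p_0-1$. Choose $p_0$ so large that every use
of \eqref{eq:choose} and Lemma~\ref{lem:core} below is justified, and so that
\begin{equation}\label{eq:p0}
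p_0-1>\frac{2M'^2}{\varepsilon c_3}.
\end{equation}

\emph{Case 1: fewer than $c_1n$ points are active.}
By \eqref{eq:choose}, there is an admissible pair $(\cH,\Omega)$ such that
$\cH$ consists of passive points and $h\ge\varepsilon n/2$. Let $D$ be the set
of active points in $\Omega$. It is nonempty by Lemma~\ref{lem:offline}, and
$|D|\le\delta h$. By Lemma~\ref{lem:sparse}, there is $H\in D$ such that for
at least $9h/10$ points $K\in\cH$, the line $HK$ contains no other point of
$D$. For such a $K$, equation \eqref{eq:inside} shows that $H$ is the only
active point on $HK$. So $K\notin B(e_H\gamma)$ by Lemma~\ref{lem:proj}(3).
Hence $e_H\gamma\ne0$ and $|B(e_H\gamma)|\le(1-\varepsilon/3)n$.

\emph{Case 2: at least $c_1n$ points are active, and
$\sum_{K\in B}\rho_K\le2c_3nq$.}
Choose an admissible pair such that $\cH$ consists of active points and
$h\ge c_2n$. Proposition~\ref{prop:quadric} gives
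\[
\sum_{H\in\cH}\dim Q|_{T_H}\ge\frac{hq}{8M^2}-\frac{c_2nq}{16M^2}
\ge\frac{hq}{16M^2}.
\]
So some active $H$ has $\dim Q|_{T_H}\ge q/(16M^2)$. By
Lemma~\ref{lem:proj}(1),
\[
\dim Q(e_H\gamma)\le\Bigl(1-\frac1{16M^2}\Bigr)q .
\]

\emph{Case 3: $\sum_{K\in B}\rho_K>2c_3nq$.}
Since $\rho_K\le q$, the set $\cH_0=\{K\in B:\rho_K\ge c_3q\}$ has at least
$c_3n$ points. We claim that $v\gamma\ne0$ for some $K\in\cH_0$ and some
$v\in T_K$.

Suppose not, and let $U\subseteq V$ be the annihilator of
$\{v\in V^*:v\gamma=0\}$. Then $U$ is supported on $B$, and $U|_{T_K}=0$ for
all $K\in\cH_0$. Choose an admissible pair $(\cH,\Omega)$ with
$\cH\subseteq\cH_0$ and $h\ge\varepsilon c_3n$. Proposition~\ref{prop:linear},
with $\cG=\cH$ and the constant $M'$, gives
\[
\dim U_\Omega\le\frac{2M'^2n}h\le\frac{2M'^2}{\varepsilon c_3}.
\]
On the other hand, $\dim U_\Omega$ is the dimension of the span of the
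syzygies $e_K\gamma$ with $K\in\Omega$. This is at least $p-1$ by
Lemma~\ref{lem:offline}, contradicting \eqref{eq:p0}. The claim follows.

Take $K$ and $v$ as in the claim, choosing $v=e_K$ if $K$ is active. By
Lemma~\ref{lem:proj}(2), $Q(v\gamma)$ lies in the kernel of the surjection
$Q\to U_K(Q)$. So $\dim Q(v\gamma)\le(1-c_3)q$.

In all cases the result holds with
$\eta=\min\{\varepsilon/3,\ 1/(16M^2),\ c_3\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an arrangement of $d$ hyperplanes has a non-local syzygy of order
$p\ge p_0+3$. By Lemma~\ref{lem:reduce} it has a diffuse syzygy of order
$p-3$. Nonzero projections remain diffuse, so we can apply
Theorem~\ref{thm:drop} successively $p-p_0-2$ times. Every nonzero syzygy
satisfies $1\le|B(\gamma)|\dim Q(\gamma)\le d^3$. Hence
$1\le(1-\eta)^{p-p_0-2}d^3$. So every non-local syzygy has order
\begin{equation}\label{eq:bound}
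p\le p_0+2+3\eta^{-1}\log d .
\end{equation}
Put $C_0=(p_0+3)/\log2+3\eta^{-1}$.

Now let $\A$, $N$ and $p$ be as in the theorem, and let $\gamma\in\Syz_p(\A)$.
For a flat $Y$, let $\gamma_Y$ be the multilinear form which agrees with
$\gamma$ on the tuples of basis vectors whose $p+1$ hyperplanes intersect
exactly in $Y$, and which vanishes on all other tuples of basis vectors. Then
$\gamma=\sum_Y\gamma_Y$, where $Y$ runs over the flats of rank at most $p+1$.

Each $\gamma_Y$ satisfies \eqref{eq:cyc}, since the three terms of that
equation involve the same hyperplanes. By the description of $I_2$ in
Section~2, every $F\in I_2$ is the sum of its parts supported on the sets
$\A_X$, $X\in L_2(\A)$, and each part lies in $I_2$. The quadrics of
$\gamma_Y$ are linear combinations of such parts. So
$\gamma_Y\in\Syz_p(\A_Y)$. Since $|\A_Y|\le N$ and $p\ge C_0\log N$, the bound
\eqref{eq:bound} for $\A_Y$ shows that $\gamma_Y$ is local. Thus $\gamma$ is
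local, and the formula for $b_{p,p+1}$ follows from \eqref{eq:rnc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
By Terao's formula \cite{Te}, the Hilbert series of $C(\A)$ is
$(1+(d-3)t+at^2)/(1-t)^3$. As $C(\A)$ is Cohen--Macaulay, its regularity is at
most two; see \cite[\S3]{S}. So only $b_{p,p+1}$ and $b_{p-1,p+1}$ can be
nonzero in degree $p+1$, and $(-1)^p(b_{p,p+1}-b_{p-1,p+1})$ is the
coefficient of $t^{p+1}$ in
\[
(1+(d-3)t+at^2)(1-t)^{d-3}.
\]
Now substitute the value of $b_{p,p+1}$ from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
Let $t_k$ be the number of rank two flats lying on exactly $k$ hyperplanes.
For $p\ge C_0\log d$ we have
\[
b_{p,p+1}=p\sum_{k\ge p+2}t_k\binom{k-1}{p+1}.
\]
This is nonzero exactly when $p\le m-2$. The system of equations is
triangular, so it determines $t_k$ for $k\ge C_0\log d+2$.
\end{proof}

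\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
The roots whose hyperplanes contain a flat of rank $k$ form a root system of
rank $k$, which has at most $2k^2$ reflecting hyperplanes. So we may take
$N=2(p+1)^2$ in Theorem~\ref{thm:main}. The inequality
$p\ge C_0\log(2(p+1)^2)$ holds for all large $p$.
\end{proof}

\medskip
\noindent\textbf{Concluding Remarks and Questions}
\begin{enumerate}
\item Can $C_0\log d$ be replaced by an absolute constant for all complex
arrangements? We have not been able to decide this. By
Example~\ref{exm:nets}, such a constant would be at least six. Our $C_0$ is
effective but very large, so the theorem gives no information about small
arrangements.

\item The problem of describing the linear strand is now confined to its
first $O(\log d)$ terms, and the non-local syzygies arising from nets all lie
there. This contrasts with the Orlik--Solomon algebra, where every component
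of $R^1(\A)$ contributes in all large degrees \cite{AFRS}. Which non-local
syzygies of $C(\A)$ come from multinets?

\item In rank at least four, the Betti table is not determined by the linear
strand and the Hilbert series through the argument of
Corollary~\ref{cor:table}. Is there an analog of Theorem~\ref{thm:main} for
the intermediate rows?
\end{enumerate}

\end{document}
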